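\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hw}{\hat{w}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{l}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[The inner product formula over finite rings]
{A short proof of the inner product formula for reductive groups over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig and Stasinski have computed the inner products of Deligne--Lusztig
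representations attached to regular characters, for reductive groups over
finite local rings. We give a short proof, in which the main vanishing
statement is checked on one fibre at a time. The proof covers all Gorenstein
rings, with an exception for certain groups in residue characteristic~$2$.
Both restrictions are necessary: without either of them, the published
statement is false.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Lus} Lusztig extended the theory of Deligne and Lusztig \cite{DL} to
reductive groups over the rings $\Fq[X]/(X^{r})$, and in \cite{Sta} Stasinski
carried it over to reductive group schemes over finite local rings. To a
character $\theta$ of a maximal torus the theory attaches a virtual
representation $R_{T,U}^{\theta}$. The central result (\cite[1.9]{Lus},
\cite[Theorem~3.1]{Sta}) computes an isotypic part of the Euler characteristic
of a certain variety $\Sigma$. It says in effect that the inner product of two
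such representations is a count of Weyl group elements, provided that one of
the two characters is regular.

In this paper we give a short proof of that theorem. Its statement, however,
needs a correction. It is asserted in \cite{Sta} for every Artinian local ring
$A$ with residue field $\overline{\mathbb{F}}_{q}$, and \emph{in this
generality it is false}. When $A$ is not a field one has to assume:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.82\textwidth}{$A$ is Gorenstein, and if $q$ is even, then no coroot
is divisible by $2$ in the cocharacter lattice.}
\end{equation}
Under this assumption we prove the theorem as it stands, for all tori, Borel
subgroups and Frobenius maps, and for all $q$ (Theorem~\ref{thm:main}).
Conversely, for a split group other than a torus, the failure of \eqref{star}
makes the formula fail for \emph{every} character of the split torus, with a
suitable Borel subgroup (Proposition~\ref{prop:fail}). Two counterexamples that
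can be checked by hand are given in Example~\ref{exa}. We do not determine which
non-split tori still satisfy the formula when \eqref{star} fails.

The proofs known to us follow Lusztig's method. This includes the extension to
parahoric subgroups by Chan and Ivanov \cite{CI}, and the method is also an
ingredient in the more general formulas of Chan \cite{Chan} and Nie \cite{Nie}.
One cuts $\Sigma$ into pieces indexed by the Weyl group, and each piece into a
closed part, which gives the main term, and an open part, which must be shown
to contribute nothing. The difficulty lies in the open part. It is stratified by
a depth and a set of roots. On each stratum one inverts a commutator map,
chooses a section of a quotient of a root subgroup, and constructs from these a
family of automorphisms. The family is not a group action, and a homotopy
argument is applied to it.

We dispense with the stratification, the sections and the family. The open part
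has an obvious projection, and by base change it is enough to treat a single
fibre. On a fibre the element that has to be commuted past a root subgroup is
\emph{constant}, and a connected group acts. To find this group we multiply the
coordinates of that element into the socle of $A$ by one scalar, after which
each commutator can be read off from a standard formula. The powers of the
maximal ideal play no role in these computations. This is why the argument also
covers Gorenstein rings that are not principal ideal rings, where the proof in
\cite{Sta} has a gap (see the final remark).

The first section fixes notation and states the standard results that we use.
No result of \cite{Lus} or \cite{Sta} is among them.

In the second section, Lemmas~\ref{lem:basic} and \ref{lem:cell} are
elementary. The Hopf algebra argument in the former and the coordinates in the
latter are adapted from \cite[Lemmas~2.2 and 2.3]{Sta}. Lemmas~\ref{lem:root}
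and \ref{lem:fibre} replace the treatment of the open part described above.
They retain two ideas of Lusztig: the choice of a root of extreme height, and
the use of the norm map. The principle behind them, that a double coset
contributes nothing when a character is non-trivial on its connected stabilizer,
is the familiar geometric form of Mackey's criterion. A related vanishing
statement for sheaves is used by Bezrukavnikov and Chan \cite{BC}.

The final section contains the theorem, its consequences and the
counterexamples. The two partitions of $\Sigma$ and the computation of the main
term by a torus action are taken from \cite{Lus}, and have their origin in
\cite[\S6]{DL}.

\section{Notation}

Let $k$ be an algebraic closure of $\Fq$, of characteristic $p$. Let $A$ be an
Artinian local ring with maximal ideal $\m$ and residue field $k$, and let
$r\geq1$ be minimal with $\m^{r}=0$. The \emph{socle} of $A$ is the annihilator
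of $\m$. The ring is \emph{Gorenstein} if its socle has dimension one over $k$,
and the socle is then $\m^{r-1}$. Principal ideal rings are Gorenstein.

Group schemes over $A$ are written in boldface and their groups of $A$-points in
ordinary type. By Greenberg \cite{Gr1,Gr2}, the $A$-points of a smooth affine
$A$-scheme form a smooth affine variety over $k$, which is connected if the
special fibre is. This structure is functorial, and it respects products, open
immersions and closed immersions. In particular the additive group $A$ is a
connected algebraic group. So is any ideal, being a homomorphic image of some
$A^{d}$.

Let $\mathbf{G}$ be a reductive group scheme over $A$. For an ideal $I$, let
$G(I)$ be the kernel of $G\to\mathbf{G}(A/I)$. The group $G^{1}=G(\m)$ is the
unipotent radical of $G$, and $G/G^{1}=G_{1}:=\mathbf{G}(k)$. A subscript $1$ on
a subgroup of $G$ denotes its image in $G_{1}$. Let $F:G\to G$ be a Frobenius
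endomorphism, that is, an endomorphism some power of which comes from a rational
structure over a finite field. Then $F$ is bijective, each closed subgroup is
stable under a power of $F$, and the Lang--Steinberg theorem applies to
connected $F$-stable subgroups.

Let $\mathbf{B}=\mathbf{T}\mathbf{U}$ and $\mathbf{B}'=\mathbf{T}'\mathbf{U}'$
be Borel subgroups, with maximal tori $\mathbf{T},\mathbf{T}'$ and unipotent
radicals $\mathbf{U},\mathbf{U}'$. We assume that $T$ and $T'$ are $F$-stable,
and write $\pi:B'\to T'$ for the projection. Since $A$ is strictly Henselian,
$\mathbf{G}$ is split with respect to either torus. Let
$\Phi=\Phi^{+}\sqcup\Phi^{-}$ be the roots of $\mathbf{T}'$, with $\Phi^{+}$
determined by $\mathbf{B}'$. Let $\height$ be the height, extended additively to
the root lattice, and let $U'^{-}$ be the group opposite to $U'$. There are
parametrizations $u_{\alpha}:A\to U_{\alpha}$ of the root subgroups, with
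$tu_{\alpha}(s)t^{-1}=u_{\alpha}(\alpha(t)s)$ for $t\in T'$, such that the
following hold (\cite{SGA3}, XX~2.1--2.2 and XXII~4.1.2, 5.5.1, 5.5.2).
\begin{itemize}
\item[(R1)] The varieties $U'$ and $U'^{-}$ are the direct products of their
root subgroups, in any order. Multiplication $U'^{-}\times T'\times U'\to G$ is
an open immersion, whose image is the preimage of $U_{1}'^{-}B_{1}'$.
\item[(R2)] If $\beta\neq\pm\alpha$, the commutator of $u_{\alpha}(s)$ and
$u_{\beta}(c)$ is a product of elements $u_{i\alpha+j\beta}(C_{ij}s^{i}c^{j})$,
with $i,j\geq1$, $i\alpha+j\beta\in\Phi$ and $C_{ij}\in A$.
\item[(R3)] If $1+sc$ is a unit, then
\[
u_{\alpha}(s)\,u_{-\alpha}(c)=u_{-\alpha}\Big(\frac{c}{1+sc}\Big)\,
\check{\alpha}(1+sc)\,u_{\alpha}\Big(\frac{s}{1+sc}\Big).
\]
\end{itemize}
Put $W=W(T_{1},T_{1}')=\{g\in G_{1}\mid gT_{1}'g^{-1}=T_{1}\}/T_{1}'$, a finite
set on which $F$ acts. Transporters of maximal tori are smooth
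(\cite{SGA3}, XXII~5.3.9), so each $w\in W$ has a representative $\hw\in G$ with
$\hw\mathbf{T}'\hw^{-1}=\mathbf{T}$.

Suppose that $r\geq2$. For $\alpha\in\Phi$ write $\check{\alpha}=d\lambda$, where
$\lambda$ is a primitive cocharacter and $d\geq1$. As
$\langle\alpha,\check{\alpha}\rangle=2$, we have $d\in\{1,2\}$, and the second
half of \eqref{star} says that $d$ is always prime to $p$. The cocharacter
$\lambda$ is an isomorphism onto the image torus of $\check{\alpha}$, and we put
$\cT^{\alpha}=\lambda(1+\m^{r-1})$. For $n\geq1$ let $N_{n}:T'\to T'$ be the
homomorphism $t\mapsto tF(t)\cdots F^{n-1}(t)$. It maps $T'^{F^{n}}$ into
$T'^{F}$. Characters take values in $\Ql^{\times}$, where $l\neq p$ is a fixed
prime.

\begin{defn}[{\cite[1.5]{Lus}, \cite[2.7]{Sta}}]
A character $\theta'$ of $T'^{F}$ is \emph{regular} if $\theta'\circ N_{n}$ is
non-trivial on $(\cT^{\alpha})^{F^{n}}$ whenever $\alpha\in\Phi$ and
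$F^{n}(\cT^{\alpha})=\cT^{\alpha}$.
\end{defn}

The variety to be studied is
\[
\Sigma=\{(x,x',y)\in F(U)\times F(U')\times G\mid xF(y)=yx'\},
\]
on which $(t,t')\in T^{F}\times T'^{F}$ acts by
$(x,x',y)\mapsto(txt^{-1},t'x't'^{-1},tyt'^{-1})$. Fix characters $\theta$ of
$T^{F}$ and $\theta'$ of $T'^{F}$. We write $H_{c}^{j}$ for cohomology with
compact support and coefficients in $\Ql$, and use subscripts for isotypic
parts. For a variety $X$ with an action of $T^{F}\times T'^{F}$, put
\[
E(X)=\sum_{j}(-1)^{j}\dim H_{c}^{j}(X)_{\theta^{-1},\theta'}.
\]
We need four standard facts.
\begin{itemize}
\item[(C1)] $E$ is additive over finite partitions into stable locally closed
subvarieties \cite[10.7]{DM}.
\item[(C2)] A connected algebraic group acting on $X$ acts trivially on
$H_{c}^{j}(X)$ \cite[6.5]{DL}.
\item[(C3)] If $X$ is affine and a torus $D$ acts on $X$, commuting with
$T^{F}\times T'^{F}$, then $E(X)=E(X^{D})$ \cite[10.15]{DM}.
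\item[(C4)] Let $T'^{F}$ act on $X$ and let $f:X\to Y$ be an invariant morphism.
If $H_{c}^{j}(f^{-1}(y))_{\theta'}=0$ for all $j$ and all $y\in Y$, then
$H_{c}^{j}(X)_{\theta'}=0$ for all $j$. Indeed, the sheaves
$(R^{j}f_{!}\Ql)_{\theta'}$ vanish by base change, and the Leray spectral
sequence applies (\cite{SGA4}, XVII~\S5).
\end{itemize}

\section{Lemmas}

The connected commutative algebraic groups $T$ and $T'$ have unique maximal tori
$T_{*}$ and $T_{*}'$. These are $F$-stable, and since $G^{1}$ is unipotent they
map bijectively onto $T_{1}$ and $T_{1}'$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $J$ is an ideal with $\m J=0$, then $G(J)$ commutes with $G^{1}$.
\item No non-trivial element of $U'$, $U'^{-}$ or $F(U')$ commutes with
$T_{*}'$. The same is true of $U$ and $F(U)$ with respect to $T_{*}$.
\item If $g\in G$ and $gT'g^{-1}=T$, then $g\in\hw T'$, where $w$ is the image
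of $g$ in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\mathfrak{a}$ be the augmentation ideal of the Hopf algebra
$A[\mathbf{G}]$. The coproduct of $f\in\mathfrak{a}$ lies in
$f\otimes1+1\otimes f+\mathfrak{a}\otimes\mathfrak{a}$. Elements $g\in G(J)$ and
$h\in G^{1}$ map $\mathfrak{a}$ into $J$ and $\m$, so
$(gh)(f)=g(f)+h(f)=(hg)(f)$.

(b) For each root $\alpha$ there is a $t\in T_{*}'$ such that $\alpha(t)-1$ is a
unit. By (R1) this gives the claim for $U'$ and $U'^{-}$, and applying $F$ gives
it for $F(U')$. The argument for $U$ and $F(U)$ is the same.

(c) Write $g=\hw th$ with $t\in T'$ and $h\in G^{1}$. Then $h$ normalizes
$T_{*}'$, and it centralizes $T_{*}'$ because $T_{*}'\to T_{1}'$ is injective.
Now (R1) and (b) give $h\in T'$.
\end{proof}

By (c) and the Lang--Steinberg theorem, the set $(\hw T')^{F}$ is empty if
$F(w)\neq w$, and is a single coset of $T'^{F}$ if $F(w)=w$. In the latter case
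$\mathrm{Ad}(\hw)$ maps $T'^{F}$ onto $T^{F}$, and does not depend on the choice
of $\hw$.

For $w\in W$ let $G_{w}$ be the preimage in $G$ of the Bruhat cell
$B_{1}wB_{1}'$. These sets form a partition of $G$ into locally closed
subvarieties. Put
\[
\Psi=\{\beta\in\Phi^{-}\mid\hw U_{-\beta}\hw^{-1}\subseteq U\},\quad
U_{w}=\prod_{\beta\in\Phi^{-}-\Psi}\hw U_{\beta}\hw^{-1},\quad
Z_{w}=\prod_{\beta\in\Psi}u_{\beta}(\m),
\]
the products being taken in a fixed order. Then $U_{w}\subseteq U$ is normalized
by $T$, and $Z_{w}\subseteq G^{1}$ is normalized by $T'$.

\begin{lem}\label{lem:cell}
The map $(u,z,u',t)\mapsto u\hw zu't$ is an isomorphism of varieties from
$U_{w}\times Z_{w}\times U'\times T'$ to $G_{w}$.
\end{lem}

\begin{proof}
By the Bruhat decomposition of $G_{1}$, the cell $B_{1}wB_{1}'$ is the image of
$U_{w}\hw B'$. Apply (R1), putting the roots in $\Psi$ last in $\Phi^{-}$. Then
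$\hw^{-1}G_{w}$ is the subvariety of $U'^{-}B'$ on which the coordinates indexed
by $\Psi$ lie in $\m$.
\end{proof}

The next lemma is the only place where \eqref{star} is used.

\begin{lem}\label{lem:root}
Assume \eqref{star}, and let $y=u\hw zu'$ with $u\in U_{w}$,
$z\in Z_{w}-\{1\}$ and $u'\in U'$. Then there are a root $\alpha$ and a
homomorphism of algebraic groups $\kappa:A\to B'\cap y^{-1}Uy$ such that
$\pi\circ\kappa$ has image $\cT^{\alpha}$ and kernel $\m$.
\end{lem}

\begin{proof}
Write $z=\prod_{\beta\in\Psi}u_{\beta}(c_{\beta})$, and let $I\neq0$ be the ideal
generated by the $c_{\beta}\in\m$. Choose $a\in A$ with $aI\neq0$ and $\m aI=0$.
(If $i\geq0$ is maximal with $\m^{i}I\neq0$, some $a\in\m^{i}$ will do.) Among
the $\beta\in\Psi$ with $ac_{\beta}\neq0$ choose one of least height, call it
$-\alpha$, and put $\epsilon=ac_{-\alpha}$. For $s\in A$ let
$\xi=u_{\alpha}(as)$, and define $g_{\beta}$ by
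\[
u_{\beta}(c_{\beta})^{-1}\,\xi\,u_{\beta}(c_{\beta})=g_{\beta}\,\xi
\qquad(\beta\in\Psi).
\]
Since $\m\epsilon=0$, formula (R3) gives
$g_{-\alpha}=\check{\alpha}(1+s\epsilon)\,u_{\alpha}(-as^{2}\epsilon)$. If
$\beta\neq-\alpha$, then by (R2) the element $g_{\beta}$ is a product of factors
$u_{i\alpha+j\beta}(C(as)^{i}c_{\beta}^{j})$ with $i,j\geq1$ and $C\in A$. Such
a factor is trivial unless $j=1$ and $ac_{\beta}\neq0$. In that case
$\height(i\alpha+\beta)\geq\height(\alpha)+\height(\beta)\geq0$, so the root
$i\alpha+\beta$ is positive. Thus $g_{\beta}\in U'$ for $\beta\neq-\alpha$.

All the $g_{\beta}$ lie in $G(aI)$, so by Lemma~\ref{lem:basic}(a) they commute
with the factors of $z$. Conjugating $\xi$ by these factors in turn, we get
\[
z^{-1}\xi z=\Big(\prod_{\beta\in\Psi}g_{\beta}\Big)\xi
\in\check{\alpha}(1+s\epsilon)\,U'.
\]
Define $\kappa(s)=(zu')^{-1}u_{\alpha}(as)(zu')$. Then $\kappa(s)\in B'$, and
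$y\kappa(s)y^{-1}\in u\hw U_{\alpha}\hw^{-1}u^{-1}\subseteq U$ because
$-\alpha\in\Psi$. Finally
$\pi\kappa(s)=\check{\alpha}(1+s\epsilon)=\lambda(1+ds\epsilon)$, where
$\check{\alpha}=d\lambda$ as in Section~1. By \eqref{star}, $d$ is a unit and the
non-zero socle element $\epsilon$ generates $\m^{r-1}$. Hence the image is
$\cT^{\alpha}$ and the kernel is $\m$.
\end{proof}

For $y\in G$ let $\Sigma(y)$ be the set of points of $\Sigma$ whose last
coordinate lies in $yT'$. It is stable under $T'^{F}$.

\begin{lem}\label{lem:fibre}
In the situation of Lemma~\ref{lem:root}, suppose that $\theta'$ is regular.
Then $H_{c}^{j}(\Sigma(y))_{\theta'}=0$ for all $j$.
\end{lem}

\begin{proof}
In a point $(x,x',yt)$ of $\Sigma(y)$ the coordinate $x'$ is determined by $x$
and $t$. Since $T'$ normalizes $F(U')$, we may therefore identify
\[
\Sigma(y)=\{(x,t)\in F(U)\times T'\mid e(x,t)\in F(U')\},\qquad
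e(x,t)=y^{-1}xF(y)\,F(t)t^{-1},
\]
with $t'\in T'^{F}$ acting by $(x,t)\mapsto(x,tt'^{-1})$. Put
$\varphi=\pi\circ\kappa$, choose $n\geq1$ with
$F^{n}(\cT^{\alpha})=\cT^{\alpha}$, and let
\[
P=\{(s,c)\in A\times\cT^{\alpha}\mid\varphi(s)=cF^{n}(c)^{-1}\}.
\]
The projection $P\to\cT^{\alpha}$ is surjective with kernel $\m$, so the group
$P$ is connected. Let it act on $F(U)\times T'$ by
\[
(s,c):(x,t)\longmapsto\big(x\,F(y\kappa(s)y^{-1}),\ t\,F(N_{n}(c))\big).
\]
We have $F(N_{n}(c))N_{n}(c)^{-1}=F^{n}(c)c^{-1}=\varphi(s)^{-1}$. Hence, with
$\tau=F(t)t^{-1}$, the action multiplies $e(x,t)$ on the right by
\[
\tau^{-1}\,F\big(\kappa(s)\varphi(s)^{-1}\big)\,\tau,
\]
and this lies in $F(U')$. So $P$ acts on $\Sigma(y)$, and by (C2) it acts
trivially on the cohomology. For $c\in(\cT^{\alpha})^{F^{n}}$ the element $(0,c)$
belongs to $P$, and acts as $N_{n}(c)^{-1}\in T'^{F}$. By regularity, $\theta'$
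is non-trivial on one of these elements, and the lemma follows.
\end{proof}

\section{The main results}

The following is \cite[Theorem~3.1]{Sta}, with the hypothesis \eqref{star}
added.

\begin{thm}\label{thm:main}
Let $\theta$ and $\theta'$ be characters of $T^{F}$ and $T'^{F}$. If $r\geq2$,
assume that \eqref{star} holds and that $\theta'$ is regular. Then
\[
\sum_{j}(-1)^{j}\dim H_{c}^{j}(\Sigma)_{\theta^{-1},\theta'}
=\#\{w\in W(T_{1},T_{1}')^{F}\mid
\theta\circ\mathrm{Ad}(\hw)=\theta'\text{ on }T'^{F}\}.
\]
\end{thm}

\begin{proof}
For $w\in W$ consider the points $(x,x',y)\in\Sigma$ with $y\in G_{w}$, and write
$y=u\hw zu't$ as in Lemma~\ref{lem:cell}. Let $\Sigma_{w}'$ be the set of those
with $z\neq1$, and $\Sigma_{w}''$ the set of those with $z=1$. These sets are
locally closed and stable under $T^{F}\times T'^{F}$, and as $w$ varies they
partition $\Sigma$. By (C1) it suffices to compute $E$ on each of them.

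If $r=1$ then $\Sigma_{w}'$ is empty. If $r\geq2$, the coordinates $(u,z,u')$
define a $T'^{F}$-invariant morphism
$\Sigma_{w}'\to U_{w}\times(Z_{w}-\{1\})\times U'$, whose fibres are the
varieties $\Sigma(u\hw zu')$. Lemma~\ref{lem:fibre} and (C4) give
$E(\Sigma_{w}')=0$.

On $\Sigma_{w}''$ we can write $y=u\nu u'$ uniquely, with $u\in U_{w}$,
$\nu\in\hw T'$ and $u'\in U'$. Taking $xF(u)$ and $x'F(u')^{-1}$ as new
coordinates in place of $x$ and $x'$ identifies $\Sigma_{w}''$ with the affine
variety
\[
Y=\{(x,x',u,u',\nu)\in F(U)\times F(U')\times U_{w}\times U'\times\hw T'\mid
xF(\nu)=u\nu u'x'\}.
\]
Here $(t,t')$ conjugates $x$ and $u$ by $t$, conjugates $x'$ and $u'$ by $t'$,
and sends $\nu$ to $t\nu t'^{-1}$. The same rule defines an action on $Y$ of the
commutative group
\[
H=\{(t,t')\in T\times T'\mid t^{-1}F(t)=F(\hw)\,t'^{-1}F(t')\,F(\hw)^{-1}\}
\supseteq T^{F}\times T'^{F},
\]
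because for $(t,t')\in H$ it multiplies both sides of the equation of $Y$ by $t$
on the left and by $t'^{-1}$ on the right.

By the Lang--Steinberg theorem $H$ projects onto $T$ and onto $T'$. The maximal
torus $D$ of its identity component therefore projects onto $T_{*}$ and onto
$T_{*}'$. By Lemma~\ref{lem:basic}(b), a point of $Y^{D}$ has $x=x'=u=u'=1$, and
so $F(\nu)=\nu$. Conversely, such points form a finite $D$-stable set, which the
connected group $D$ fixes pointwise. Thus (C3) gives
\[
E(\Sigma_{w}'')=E\big((\hw T')^{F}\big).
\]
The set $(\hw T')^{F}$ is empty unless $F(w)=w$. If $F(w)=w$, the group
$T^{F}\times T'^{F}$ acts transitively on it, with stabilizer
$\{(\hw t'\hw^{-1},t')\mid t'\in T'^{F}\}$. By Frobenius reciprocity,
$E(\Sigma_{w}'')$ is then $1$ if $\theta\circ\mathrm{Ad}(\hw)=\theta'$ on
$T'^{F}$, and $0$ otherwise. Summing over $w$ proves the theorem.
\end{proof}

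We now recall how the theorem is applied. The group $G^{F}\times T^{F}$ acts on
the variety $S_{T,U}=\{g\in G\mid g^{-1}F(g)\in F(U)\}$ by
$(h,t):g\mapsto hgt^{-1}$, and one defines the virtual $G^{F}$-module
$R_{T,U}^{\theta}=\sum_{j}(-1)^{j}H_{c}^{j}(S_{T,U})_{\theta}$. The map
\[
S_{T,U}\times S_{T',U'}\longrightarrow\Sigma,\qquad
(g,g')\longmapsto(g^{-1}F(g),\,g'^{-1}F(g'),\,g^{-1}g')
\]
is the pullback of the Lang covering of $G$ along $(x,x',y)\mapsto x$, so it is a
$G^{F}$-torsor. Moreover $R_{T,U}^{\theta^{-1}}$ is dual to $R_{T,U}^{\theta}$,
since Lefschetz numbers are integers. The K\"unneth formula therefore gives, as
in \cite[\S6]{DL} and with no hypothesis on $A$, $\theta$ or $\theta'$,
\begin{equation}\label{eq:inner}
\langle R_{T,U}^{\theta},R_{T',U'}^{\theta'}\rangle=E(\Sigma).
\end{equation}
When $T=T'$, let $W_{\theta}$ denote the stabilizer of $\theta$ in $W^{F}$.

\begin{cor}
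If $r\geq2$, assume that \eqref{star} holds and that $\theta$ is regular. Then
the following hold.
\begin{enumerate}
\item For every $T'$, $U'$ and $\theta'$, the inner product
$\langle R_{T,U}^{\theta},R_{T',U'}^{\theta'}\rangle$ is the number of
$w\in W^{F}$ with $\theta\circ\mathrm{Ad}(\hw)=\theta'$ on $T'^{F}$.
\item $R_{T,U}^{\theta}$ does not depend on $U$, and it is irreducible up to sign
if $W_{\theta}$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
Both quantities in (a) are symmetric in the two triples, so (a) follows from
\eqref{eq:inner} and Theorem~\ref{thm:main}. For $T=T'$ it gives
$\langle R_{T,U}^{\theta},R_{T,U'}^{\theta}\rangle=|W_{\theta}|$ for all $U$ and
$U'$. Hence $R_{T,U}^{\theta}-R_{T,U'}^{\theta}$ has norm zero, and (b) follows.
\end{proof}

It remains to show that \eqref{star} is needed. Let $A_{0}$ be a finite local
ring which is not a field, with maximal ideal $\m_{0}$ and residue field $\Fq$.
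Let $A$ be the unramified extension of $A_{0}$ with residue field $k$, obtained
by extension of scalars from the Witt vectors of $\Fq$ to those of $k$. It is
Gorenstein if and only if $A_{0}$ is. Suppose that $\mathbf{G}$ and
$\mathbf{T}=\mathbf{T}'$ come from a split reductive group and a split maximal
torus over $A_{0}$, and that $F$ is induced by the Frobenius automorphism of $A$.
Thus $G^{F}=\mathbf{G}(A_{0})$, and we may take the $u_{\alpha}$ and the $\hw$ to
be defined over $A_{0}$.

\begin{prop}\label{prop:fail}
In this situation, suppose that $\Phi\neq\emptyset$ and that \eqref{star} fails.
Then for every character $\theta$ of $T^{F}$ there is a choice of $U$ such that
\[
\langle R_{T,U}^{\theta},R_{T,U}^{\theta}\rangle>|W_{\theta}|.
\]
By \eqref{eq:inner}, the formula of Theorem~\ref{thm:main} is then false for
$U'=U$ and $\theta'=\theta$.
\end{prop}

\begin{proof}
We first find a root $\alpha$ and an element $\epsilon\neq0$ of the socle of
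$A_{0}$ such that $\theta$ is trivial on $\check{\alpha}(1+A_{0}\epsilon)$. If
$p=2$ and $\check{\alpha}=2\lambda$, any $\epsilon$ will do, since $(1+c)^{2}=1$
for $c$ in the socle. If $A_{0}$ is not Gorenstein, take any root $\alpha$. Then
$c\mapsto\theta(\check{\alpha}(1+c))$ is a character of the socle, which is an
$\Fq$-vector space of dimension at least $2$. Such a character factors through an
$\Fq$-linear form, so it is trivial on some line $\Fq\epsilon=A_{0}\epsilon$.

Choose $\mathbf{B}=\mathbf{B}'$ so that $\alpha$ is simple. As $U$ is $F$-stable,
$S_{T,U}=G^{F}U$ is a disjoint union of affine spaces indexed by $G^{F}/U^{F}$.
So $R_{T,U}^{\theta}$ is, up to duality, $\Ind_{B^{F}}^{G^{F}}\theta$, where
$\theta$ is extended trivially on $U^{F}$. By Mackey's formula, the inner product
counts the double cosets $B^{F}gB^{F}$ such that $\theta(g^{-1}bg)=\theta(b)$ for
all $b\in B^{F}\cap gB^{F}g^{-1}$. The elements $\hw$ with $w\in W_{\theta}$ give
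$|W_{\theta}|$ such double cosets.

We claim that $z=u_{-\alpha}(\epsilon)$ gives another. It lies in $G^{1}$ but not
in $B$, so its double coset contains no $\hw$. Write $b\in B^{F}$ as
$tu_{\alpha}(s)v$, where $t\in T^{F}$, $s\in A_{0}$, and $v$ lies in the product
of the other positive root subgroups. Since $\alpha$ is simple, (R2) shows that
$z^{-1}vz\in U$. Together with (R3) this gives
\[
z^{-1}bz\in t\;u_{-\alpha}\big((1-\alpha(t))\epsilon\big)\;
\check{\alpha}(1+s\epsilon)\;U.
\]
If $z^{-1}bz\in B$, the factor in $U_{-\alpha}$ is trivial, and so
$\theta(z^{-1}bz)=\theta(t)\,\theta(\check{\alpha}(1+s\epsilon))=\theta(b)$.
\end{proof}

Regular characters do occur in this situation. Indeed, $\cT^{\alpha}$ is
connected and $F$-stable, so by Lang's theorem $N_{n}$ maps
$(\cT^{\alpha})^{F^{n}}$ onto $(\cT^{\alpha})^{F}$. For $\mathrm{GL}_{2}$ and
$\mathrm{PGL}_{2}$, therefore, any $\theta$ that is non-trivial on
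$(\cT^{\alpha})^{F}$ is regular. Hence \cite[Theorem~3.1]{Sta} fails for
$\mathrm{GL}_{2}$ over every finite local ring that is not Gorenstein. It fails
for $\mathrm{PGL}_{2}$ over every finite local ring of residue characteristic $2$
that is not a field. The smallest cases can be checked directly.

\begin{exa}\label{exa}
(a) Let $\mathbf{G}=\mathrm{GL}_{2}$ and $A_{0}=\Fq[X,Y]/(X,Y)^{2}$. Let $\psi$
be a non-trivial character of $\Fq$, and put
\[
\theta(\mathrm{diag}(a_{0}+a_{1}X+a_{2}Y,\ b))=\psi(a_{1}/a_{0}).
\]
Then $\theta$ is regular and $W_{\theta}$ is trivial, so the formula would make
$\Ind_{B^{F}}^{G^{F}}\theta$ irreducible, of degree $q^{3}+q^{2}$. But $\theta$
factors through $A_{0}/(Y)$. The representation therefore contains the inflation
of the corresponding induced representation of $\mathrm{GL}_{2}(A_{0}/(Y))$,
which has degree $q^{2}+q$.

(b) Let $\mathbf{G}=\mathrm{PGL}_{2}$ and $A_{0}=\mathbb{F}_{2}[X]/(X^{2})$. The
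group $T^{F}=(\cT^{\alpha})^{F}$ has order $2$. Its non-trivial character
$\theta$ is regular, and $|W_{\theta}|=2$. But $\theta$ extends to $G^{F}$ by way
of the determinant. So the inner product is the number of orbits of $B^{F}$ on
$\mathbb{P}^{1}(A_{0})$, which is $3$.
\end{exa}

\begin{rem*}
The step that fails in the proof of \cite[Theorem~3.1]{Sta} is the assertion that
the commutator map $\lambda_{z}$ is an isomorphism. In coordinates, this is the
map
\[
\m^{r-i-1}/\m^{r-i}\longrightarrow\cT^{\alpha},\qquad
s\longmapsto\check{\alpha}(1+sc),
\]
for some $c\in\m^{i}-\m^{i+1}$. It is bijective when $A$ is a principal ideal
ring satisfying \eqref{star}. Otherwise it can be trivial, even over a Gorenstein
ring: take $A=k[X,Y]/(XY,\,Y^{2}-X^{3})$ and $c=Y$.

Example~\ref{exa}(b) also lies in the setting of \cite{Lus}. The difficulty in
residue characteristic $2$ disappears if regularity is defined through the coroot
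itself, as in \cite[\S3.6]{Kal}, that is, with $\check{\alpha}(1+\m^{r-1})$ in
place of $\cT^{\alpha}$. This group equals $\cT^{\alpha}$ if $d$ is prime to $p$,
and is trivial otherwise. With that definition, Theorem~\ref{thm:main} therefore
holds for all reductive groups over all Gorenstein rings $A$.
\end{rem*}

\end{document}
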